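\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}

\newcommand{\ER}{E_{\text{R}}}
\newcommand{\acrit}{a_{\text{crit}}}
\newcommand{\ecrit}{\epsilon_{\text{crit}}}
\newcommand{\add}{a_{\text{dd}}}
\newcommand{\gdd}{g_{\text{dd}}}
\newcommand{\sq}{\text{sq}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{The Limit of Dipolar Stabilization in One Dimensional Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much contact attraction a dipolar condensate of mean density $\bar n$ can withstand in a one dimensional lattice of depth $U$. Within mean-field theory we derive a stability criterion that includes all bands and all inter-site interactions, and is exact up to an explicit density. We then optimize over all lattice shapes and spacings. For deep lattices the lowest critical scattering length is $-2\add+7.45\,\add(\gdd\bar n/U)^{1/2}$, where $\add$ and $\gdd$ are the dipolar length and coupling. Equidistant square wells attain this limit, whereas a standing wave approaches $-2\add$ only as $U^{-1/4}$. For $^{52}$Cr at $10^{14}\,\text{cm}^{-3}$, and at the depth where stability down to $-17$ Bohr radii was observed, we predict stability down to $-26$ Bohr radii.
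\end{abstract}

\maketitle

Quantum gases with a strong dipolar interaction (DI) have become a standard setting for the study of self-organized matter~\cite{Chomaz2023}. Their stability depends on the shape of the trap as well as on the scattering length $a$. A uniform Bose-Einstein condensate (BEC) requires $a\geq\add$, with $\add$ the dipolar length. A BEC flattened along the polarization axis can instead survive at $a<0$, with the limiting value $-2\add$ for a single, very oblate cloud~\cite{Koch2008}.

A one dimensional (1D) lattice provides many such clouds at once, at the price of an attraction between them. M\"uller \textit{et al.}~\cite{Mueller2011} stabilized $^{52}$Cr ($\add\simeq15\,a_0$, with $a_0$ the Bohr radius) down to $\acrit=(-17\pm3)\,a_0$ in a standing wave of depth $60$ recoil energies. They traced a large part of the remaining distance to $-2\add$ to the inter-site DI. On the theoretical side, stacks have been treated with Gaussian on-site orbitals, both for infinite~\cite{Wang2008,Klawunn2009} and for trapped layers~\cite{Koeberle2009}, and with a two-mode ansatz or full numerics~\cite{Wilson2011}. The complete Bogoliubov problem of a single harmonic layer has been solved numerically~\cite{Baillie2015}.

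In all these works the form of the wells is prescribed. Narrower wells strengthen the on-site repulsion until the atoms leak into the barriers. A larger spacing weakens the inter-site attraction, but at fixed mean density it puts more atoms in each layer and so favors the roton instability~\cite{Santos2003}. Superlattices offer further freedom. To our knowledge, neither the best compromise nor the scattering length it would allow has been determined.

In this work, we solve this problem for deep lattices. We show that the lowest critical scattering length among all periodic potentials $0\leq V(z)\leq U$, at mean density $\bar n$, is
\be
\inf_V\acrit=-2\add+C\,\add\sqrt{\frac{\gdd\bar n}{U}}\,\bigl[1+o(1)\bigr]
\label{eq:main}
\ee
as $\gdd\bar n/U\to0$. Here $\gdd=4\pi\hbar^2\add/m$, with $m$ the atomic mass, and the sharp constant $C\simeq7.45$ is given in Eq.~(\ref{eq:estar}). We first obtain a stability criterion for an arbitrary lattice. We use it to construct a lattice that attains Eq.~(\ref{eq:main}), and finally prove that no other does better. Both steps come with explicit bounds at finite depth.

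Our model is the non-local Gross-Pitaevskii equation of Ref.~\cite{Mueller2011} in the thermodynamic limit, without the weak harmonic trap. The dipoles point along $z$, and $V(z)$ has period $d$. We set $\hbar=2m=1$ and write $\av{\cdot}$ for the average over a period. At in-plane and axial wave numbers $k$ and $q$, the contact and dipolar interactions add up to
\be
\widetilde W=3\gdd\left[\epsilon-\frac{k^2}{k^2+q^2}\right],\qquad
\epsilon=\frac{a+2\add}{3\add}.
\ee
The condensate is uniform in the plane, with density $\bar n\,w(z)$, where $w=\phi^2$ and $\av{w}=1$. The positive periodic function $\phi$ solves
\be
-\phi''+(V+bw)\phi=\mu\phi,\qquad b=\Lambda\epsilon/2,
\label{eq:gp}
\ee
with $\Lambda=6\gdd\bar n$. A constant that depends on the shape of the sample has been absorbed in $\mu$. Thus, as for a single layer~\cite{Baillie2015}, the profile is that of a non-dipolar gas with scattering length $a+2\add$. For $\epsilon>0$ it is the unique positive minimizer of $\av{\phi'^2+V\phi^2+b\phi^4/2}$ at $\av{\phi^2}=1$.

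We call the condensate stable if all its Bogoliubov frequencies are real, and define $\acrit$ (or $\ecrit$) as the lowest value above which it is always stable. The squared frequencies are the eigenvalues of $L_-L_+$, where $L_-=-\partial_z^2+k^2+V+bw-\mu$ and $L_+=L_-+2\bar n\,\phi\widetilde W\phi$. Since $L_-\geq k^2$, they are non-negative for $k>0$ exactly when $L_+\geq0$. On a perturbation $\phi f$, with $f(z)$ a Bloch function, the quadratic form of $L_+$ is
\begin{multline}
Q_k[f]=\av{w|f'|^2}+k^2\av{w|f|^2}+\Lambda\epsilon\av{w^2|f|^2}\\
-\Lambda\sum_q\frac{k^2}{k^2+q^2}\,|(wf)_q|^2,
\label{eq:Q}
\end{multline}
where $(wf)_q$ are Fourier coefficients. For $\epsilon\leq0$ we have $Q_k[1]\leq k^2-\Lambda$, and the gas is unstable. For $\epsilon\geq1$ it is stable, because $\widetilde W\geq0$. From now on $\epsilon>0$, so that modes with $k=0$ are stable as well.

Our stability criterion involves the inverse compressibility of Eq.~(\ref{eq:gp}) and the density per layer, through
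\be
\chi=\frac{1}{3\gdd}\frac{\partial\mu}{\partial\bar n},\qquad
\nu=4\pi\add\bar n d^2=\frac{\Lambda d^2}{12}.
\ee
For every lattice and every density,
\be
\chi\geq F(\nu)\ \Rightarrow\ \text{stable}\ \Rightarrow\ \chi\geq1,
\label{eq:crit}
\ee
where
\be
F(\nu)=\sup_{x>0}\left[x\coth x-\frac{x^2}{3\nu}\right].
\ee
Since $x\coth x\leq1+x^2/3$, we have $F=1$ for $\nu\leq1$. In this range the condensate is stable \textit{if and only if} $\partial\mu/\partial\bar n\geq3\gdd$. A link between compressibility and long-wavelength sound is familiar from non-dipolar lattices~\cite{Kraemer2003}. The criterion says in addition that no roton, in any band, becomes unstable first. For $^{52}$Cr and $d=534\,$nm this holds up to $\bar n=3.5\times10^{14}\,\text{cm}^{-3}$.

To prove Eq.~(\ref{eq:crit}), we introduce the positive operator $L=-\partial_z^2+V+3bw-\mu$ on periodic functions. Differentiating Eq.~(\ref{eq:gp}) and using $L\phi=2bw\phi$ gives $L(\partial_b\phi+\phi/2b)=(\partial_b\mu)\phi$. Hence $\av{\phi L^{-1}\phi}^{-1}=2b\,\partial_b\mu=\Lambda\chi$, or equivalently
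\be
\Lambda\chi=\min_{\av{wf}=1}\left[\av{wf'^2}+\Lambda\epsilon\av{w^2f^2}\right].
\label{eq:var}
\ee
For the minimizing $f$, $Q_k[f]\to\Lambda(\chi-1)$ as $k\to0$, which gives the necessary condition.

For the sufficient condition, note that $k^2/(k^2+q^2)$ is the Fourier transform of the positive kernel $\frac k2e^{-k|z|}$. Therefore $Q_k[f]\geq Q_k[|f|]$, as in the Perron-Frobenius argument, and it is enough to consider periodic $f\geq0$. For these, $|(wf)_q|\leq\av{wf}$ and $\av{wf^2}\geq\av{wf}^2$. The sum of $k^2/(k^2+q^2)$ over the reciprocal lattice is $x\coth x$, with $x=kd/2$. We obtain
\be
Q_k[f]\geq\Lambda\left[\chi+\frac{x^2}{3\nu}-x\coth x\right]\av{wf}^2,
\ee
which is non-negative if $\chi\geq F(\nu)$.

The criterion can be evaluated from single-particle data. Let $u$ be the periodic ground state of $H_0=-\partial_z^2+V$, with $\av{u^2}=1$ and energy $E_0$, and let $\Delta$ be the gap to the next periodic state. With $\eta=\av{u^4}$ and $M=\max u^2$, we have
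\be
\epsilon\eta-B\epsilon^2\leq\chi\leq\epsilon\eta,\qquad B=\frac{3\Lambda M^2}{2\Delta}.
\label{eq:chi}
\ee

Indeed, set $\cos\alpha=\av{u\phi}$ and $Z=\av{u^2(u^2-w)}$. Comparing the energies of $\phi$ and $u$ gives
\be
\Delta\sin^2\alpha\leq\tfrac b2\left(\eta-\av{w^2}\right)\leq bZ .
\ee
Thus $\av{w^2}\leq\eta$, and $f=1$ in Eq.~(\ref{eq:var}) yields the upper bound. Since $\av{u^2-w}=0$, we also have $Z\leq\frac M2\av{|u^2-w|}\leq M\sin\alpha$, and so $Z\leq bM^2/\Delta$. For the lower bound we may assume $bM\leq\Delta/2$, as it is negative otherwise. Write $f=1+\zeta$, with $\av{w\zeta}=0$ and $\av{w\zeta^2}=\rho^2$. The second periodic level of $H_0+bw$ is at least $E_0+\Delta$, while $\mu\leq E_0+bM$. Hence $\av{w\zeta'^2}\geq\Delta\rho^2/2$. Moreover,
\be
\av{w^2f^2}\geq2\av{u^2wf}-\eta\geq\eta-2Z-M\rho,
\ee
where we used $\av{u^2w\zeta}=\av{(u^2-M/2)w\zeta}$. Inserting both estimates in Eq.~(\ref{eq:var}) and minimizing over $\rho$ completes the proof of Eq.~(\ref{eq:chi}).

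Equations (\ref{eq:crit}) and (\ref{eq:chi}) enclose the threshold. Whenever $\eta-B\geq F$,
\be
\frac1\eta\leq\ecrit\leq\frac{2F}{\eta+\sqrt{\eta^2-4BF}} .
\label{eq:window}
\ee
The condition on $\eta-B$ ensures that the concave function $\epsilon\eta-B\epsilon^2$ stays above $F$ from its first crossing up to $\epsilon=1$.

For a standing wave $V=s\ER\sin^2(\pi z/d)$, with $\ER=\pi^2/d^2$, the wells become harmonic at large $s$. Then $\eta\simeq\sqrt{\pi/2}\,s^{1/4}$ and $B$ stays bounded, so that for $\nu\leq1$
\be
\acrit=-2\add+3\sqrt{2/\pi}\;\add\,s^{-1/4}\left[1+O(s^{-1/2})\right].
\label{eq:sin}
\ee
This quantifies the slow convergence noted in Ref.~\cite{Mueller2011}: halving the distance to $-2\add$ requires a sixteen times deeper lattice. At $s=60$ and $\bar n=10^{14}\,\text{cm}^{-3}$ we find $\acrit$ between $-16.7\,a_0$ and $-15.5\,a_0$ (Table~\ref{tab}). This is compatible with the measured $(-17\pm3)\,a_0$, although the comparison is only indicative for a trapped cloud.

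\begin{table}[t]
\caption{Bounds on $\acrit$ for $\add=15\,a_0$, $\bar n=10^{14}\,\text{cm}^{-3}$ and $U=60\,\ER$, where $\ER$ refers to $d=534\,$nm throughout ($\Lambda=0.346\,\ER$). The first three rows follow from Eq.~(\ref{eq:window}) and the last from Eq.~(\ref{eq:nogo}). The square wells are $47\,$nm wide. The first row uses the large-depth expansions $\eta\simeq\sqrt{\pi/2}\,s^{1/4}e^{-7/(32\sqrt s)-17/(128s)}$, $M\simeq\sqrt\pi\,s^{1/4}e^{-3/(16\sqrt s)-13/(128s)}$ and $\Delta/\ER\simeq2\sqrt s-1-1/(2\sqrt s)$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Lattice & $d$ (nm) & $\eta$ & $M$ & $\Delta/\ER$ & $F$ & $\acrit/a_0$\\
\hline
sine & 534 & 3.38 & 4.81 & 14.4 & 1 & $[-16.7,-15.5]$\\
square & 534 & 6.56 & 9.71 & $>28.8$ & 1 & $[-23.2,-22.8]$\\
square & 1125 & 13.8 & 20.5 & $>28.8$ & 1.064 & $[-26.8,-26.3]$\\
any & any & & & & & $>-28.9$
\end{tabular}
\end{ruledtabular}
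\end{table}

We now construct a better lattice. A single square well of depth $U$ and half-width $l=\theta/(\sqrt U\cos\theta)$, with $0<\theta<\pi/2$, has ground-state energy $U\cos^2\theta$. Its density is $w_\sq=w_1\cos^2(z\sqrt U\cos\theta)$ inside the well and decays outside at the rate $2\sqrt U\sin\theta$. Direct integration gives
\begin{align}
\sigma&=\int w_\sq\,dz=\frac{w_1}{\sqrt U}\left(\frac{\theta}{\cos\theta}+\frac1{\sin\theta}\right),\nonumber\\
I&=\int w_\sq^2\,dz=\frac{w_1^2}{4\sqrt U}\left(\frac{3\theta}{\cos\theta}+\sin\theta+\frac2{\sin\theta}\right).
\label{eq:sq}
\end{align}
The ratio $I/(\sigma^2\sqrt U)$ depends only on $\theta$. Its maximum is $p\simeq0.2695$, reached at $\theta_*\simeq0.767$. Writing $P=p\sqrt U$, we have for every $\theta$
\be
w_1\sigma/2\leq I\leq P\sigma^2.
\label{eq:P}
\ee

We repeat the well with $\theta=\theta_*$ at spacing $d$. In the barriers the exponential is replaced by a hyperbolic cosine. Hence $\eta=Pd$ and $M=w_1d/\sigma$, up to corrections exponentially small in $d\sqrt U$, and $E_0\leq U\cos^2\theta_*$. Imposing Neumann conditions at the well edges lowers all levels and leaves only one below $U$, because $l\sqrt U\simeq1.07<\pi/2$. Therefore $\Delta\geq U\sin^2\theta_*$, and $B$ stays bounded at fixed $\nu$. Equation~(\ref{eq:window}) then gives $\ecrit\leq(F/Pd)[1+O(\eta^{-2})]$.

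To choose the spacing, let $x_*\simeq1.419$ be the positive root of $\sinh2x=6x$, and take
\be
4\pi\add\bar n\,d_*^2=\nu_*=x_*\tanh x_*\simeq1.262 .
\label{eq:dstar}
\ee
The function in the definition of $F(\nu_*)$ is stationary at $x_*$. It is also concave in $x^2$, as the partial fraction expansion of $x\coth x$ shows. Thus $F(\nu_*)=\frac23x_*\coth x_*$, and this lattice has $\ecrit\leq\epsilon_*[1+O(\epsilon_*^2)]$, where
\begin{align}
\epsilon_*&=\frac1P\sqrt{\frac{\Lambda x_*\coth^3x_*}{27}}=\frac C3\sqrt{\frac{\gdd\bar n}{U}},\nonumber\\
C&=\frac{\sqrt{2x_*\coth^3x_*}}{p}\simeq7.45 .
\label{eq:estar}
\end{align}
This is the upper bound in Eq.~(\ref{eq:main}). As Table~\ref{tab} shows, the gain is already large at the depth of Ref.~\cite{Mueller2011}. Reshaping the wells lowers $\acrit$ to about $-23\,a_0$, and the spacing $d_*$ lowers it below $-26\,a_0$.

In the following, we show that no lattice does better. For any period and any $0\leq V\leq U$, a stable condensate with $\epsilon\leq1/20$ satisfies
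\be
\epsilon\geq\epsilon_*\,[1-r(\epsilon)]^{3/2},\qquad r(\epsilon)=4\epsilon\left(2+\ln\frac1{2\epsilon}\right).
\label{eq:nogo}
\ee
In this range $r$ is increasing and smaller than one. For $\epsilon_*\leq1/20$, every stable condensate therefore has $\epsilon\geq\epsilon_*[1-r(\epsilon_*)]^{3/2}$. This gives Eq.~(\ref{eq:main}), with an error $o(1)=O(\epsilon_*|\ln\epsilon_*|)$. The unit cell may contain any number of unequal wells, and neither weak tunneling nor weak interactions are assumed. The proof first limits how sharp a density peak can be, and then compares an arbitrary arrangement of peaks with the equidistant one.

For the first step, consider a bounded maximal interval $J$ on which $w>t$, for some level $t$. Let $S=\int_J(w-t)\,dz$ and $A=\int_J(w-t)^2dz$. We claim that for every $0<\delta<1/2$
\be
(1-2\delta)A\leq PS^2+2\ln(1/\delta)\,tS .
\label{eq:peak}
\ee

Let $w_1$ be the maximum of $w$ on $J$. By Eq.~(\ref{eq:gp}), $(\phi'^2)'=(V+bw-\mu)w'$. From any point of $J$ with $w'\neq0$, we integrate this identity downhill to the nearest zero of $w'$, and also uphill to the nearest zero, which lies in $J$. Using $0\leq V\leq U$, we find
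\be
\phi'^2\leq(U-\mu+bw)\,w,\qquad \phi'^2\leq(\mu-bw)(w_1-w).
\ee
In particular $0<\mu<U+bw_1$, and we can define $\theta$ by $\cos^2\theta=\mu/(U+bw_1)$. At $w_e=w_1\cos^2\theta$ one has $\mu-bw_e=U\cos^2\theta$. Since $b>0$,
\be
\phi'^2\leq
\begin{cases}
U\sin^2\theta\;w, & w\leq w_e,\\
U\cos^2\theta\;(w_1-w), & w\geq w_e.
\end{cases}
\ee
The square-well profile with the same $\theta$ and $w_1$ satisfies these relations with equality. At each level, $w$ is therefore no steeper than $w_\sq$.

Let $\ell(v)$ be the length of the part of $J$ where $w>v$, and $\ell_\sq(v)$ the length of the interval where $w_\sq>v$. As $w$ crosses every level in $(t,w_1)$ at least twice, $\ell-\ell_\sq$ is non-negative and non-increasing there. Call its integral $X$. From $A=2\int_t^{w_1}(v-t)\ell\,dv$, Chebyshev's integral inequality and Eq.~(\ref{eq:P}), we get
\be
A\leq I+w_1X\leq P(\sigma+X)^2 .
\ee
On the other hand, $S=\sigma+X-\int_0^t\ell_\sq\,dv$. Because $\ln w_\sq$ is concave, $\ell_\sq(v)/\ln(w_1/v)$ is non-decreasing in $v$. It follows that $\int_0^t\ell_\sq\,dv\leq h\sigma$, where $h=\tau(1-\ln\tau)$ and $\tau=t/w_1$. Thus $S\geq(1-h)(\sigma+X)$, and $(1-2h)A\leq PS^2$. Finally $h\leq\delta+\tau\ln(1/\delta)$ and $\tau A\leq tS$, which proves Eq.~(\ref{eq:peak}).

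For the second step, fix $k>0$ and let $y(z)>0$ be the periodic solution of
\be
y'=k(w-y).
\ee
Its Fourier coefficients are $kw_q/(k+iq)$, so that $\av{y}=1$, $\av{w^2}=\av{y^2}+\av{(w-y)^2}$, and
\be
Q_k[1]=k^2+\Lambda\left(\epsilon\av{w^2}-\av{y^2}\right).
\label{eq:Q1}
\ee
We call the maximal intervals on which $w>y$ \textit{layers}. Across a layer, $y$ rises from $y_-$ to $y_+$ by the amount $D=k\int(w-y)\,dz$, and $w=y$ at both ends. Outside the layers $y$ falls, with $|y'|\leq ky$. For any smooth non-decreasing function $G(y)$, the total rise in a period equals the total fall. Summing over the layers in one period, we thus have
\be
\sum\,[G(y_+)-G(y_-)]\leq kd\,\av{yG'(y)} .
\label{eq:G}
\ee

We apply this to $G=c_1y^2-4c_2y+2c_2\ln y$, with $c_1=\frac32\tanh x_*$ and $c_2=x_*/2$. This $G$ is increasing, since $c_1>c_2$. The convex function $c_1x\coth x-x$ is stationary at $x_*$, where it equals $c_2$, so $c_1\coth x\geq1+c_2/x$ for all $x>0$. Writing $y_+/y_-=e^{2x}$, we find
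\begin{align}
G(y_+)-G(y_-)&=c_1D^2\coth x-4c_2D+4c_2x\nonumber\\
&\geq D^2+\frac{c_2}{x}(D-2x)^2\geq D^2 .
\end{align}
Equation (\ref{eq:G}), for this $G$ and for $G=y^2$, now gives
\be
\sum D^2\leq2kd\left(c_1\av{y^2}-c_2\right),\quad
\sum y_+D\leq2kd\av{y^2}.
\label{eq:sums}
\ee
The first inequality becomes an equality for identical thin layers at spacing $2x_*/k$, which is why the equidistant lattice is optimal.

It remains to combine the two steps. Inside a layer,
\be
(w-y)^2\leq\max(w-y_+,0)^2+2(y_+-y)(w-y).
\ee
The last term integrates to $D^2/k\leq y_+D/k$. To the first we apply Eq.~(\ref{eq:peak}) with $t=y_+$. The intervals $J$ that meet the layer lie entirely within it, and their values of $S$ add up to at most $D/k$. Hence, for each layer,
\be
(1-2\delta)\!\int\!(w-y)^2dz\leq\frac{PD^2}{k^2}+\left(1+2\ln\frac1\delta\right)\frac{y_+D}{k}.
\ee
Outside the layers $(w-y)^2\leq y^2$. Adding all contributions and using Eq.~(\ref{eq:sums}), we arrive at
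\begin{multline}
(1-2\delta)\av{w^2}\leq\frac{2P}{k}\left(c_1\av{y^2}-c_2\right)\\
+4\left(1+\ln\frac1\delta\right)\av{y^2}.
\end{multline}
We choose $\delta=2\epsilon$ and $k=2c_1P\epsilon/(1-r)$. After multiplication by $\epsilon$, both $\epsilon\av{w^2}$ and $\av{y^2}$ carry the factor $1-4\epsilon$, so that $\epsilon\av{w^2}-\av{y^2}\leq-(1-r)c_2/c_1$. By Eq.~(\ref{eq:Q1}), stability then requires
\be
4c_1^2P^2\epsilon^2\geq\Lambda\,(1-r)^3\,c_2/c_1 .
\ee
Since $c_2/c_1^3=\frac4{27}x_*\coth^3x_*$, this is Eq.~(\ref{eq:nogo}).

For the parameters of Table~\ref{tab}, $\epsilon_*=0.077$ and Eq.~(\ref{eq:nogo}) excludes all $\epsilon\leq0.025$. The best threshold at this finite depth thus lies between $-28.9\,a_0$ and $-26.3\,a_0$. Our bounds locate it exactly only in the deep-lattice limit. They concern the linear stability of the mean-field state, and do not address its lifetime or the effect of a radial trap. Quantum fluctuations, which can change the physics close to $a=-2\add$~\cite{Zin2021}, are also left out. On dimensional grounds we expect them to shift $\epsilon$ by an amount of order $\add\sqrt U$. This estimate corresponds to about $2\,a_0$ in Table~\ref{tab}, well below the predicted gain of $10\,a_0$.

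In conclusion, we have found the mean-field limit of dipolar stabilization in a 1D lattice. For $4\pi\add\bar nd^2\leq1$, the compressibility alone decides stability, whatever the lattice. At given density, the distance of the threshold from $-2\add$ can be made to decrease as $U^{-1/2}$, instead of $U^{-1/4}$ for a standing wave, and no periodic potential improves on either the exponent or the constant in Eq.~(\ref{eq:main}).

The optimal wells are narrower than an optical wavelength. Stroboscopic lattices provide structure below the diffraction limit~\cite{Subhankar2019,Tsui2020}, although the required depth would have to be demonstrated with magnetic atoms. Equation~(\ref{eq:window}) allows any approximate realization to be assessed from its band structure alone. In the optimal deep lattice, the mode that limits stability has the finite wave number $2x_*/d_*$. This lattice is therefore also a natural place to look for the collective rotons of dipolar stacks~\cite{Wang2008,Klawunn2009} at strongly negative scattering length.

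\end{document}
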